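\documentclass[10pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathtools}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{notation}[thm]{Notation}

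\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title{Solvable groups without skew braces of nilpotent type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct finite solvable groups that are not the multiplicative
group of any skew brace of nilpotent type. More generally, for each finite
solvable group $S$ we find a finite solvable group $G$ such that
every skew brace with multiplicative group $G$ contains $S$ in its
additive group. The proof rests on a rigidity theorem for skew braces
over congruence quotients of semisimple $p$-adic groups.
As an application, not every finite solvable group is the permutation
group of a multipermutation solution to the Yang--Baxter equation.
\end{abstract}

\maketitle

\section{Introduction}

Combinatorial solutions to the Yang--Baxter equation (YBE) are governed by
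skew braces \cite{Rump,GV}. Each solution has a permutation skew brace, and
the solutions with a prescribed permutation skew brace can be
reconstructed from it \cite{BachillerSol}. Skew braces also
encode Hopf--Galois structures \cite{SV}. In both settings, a basic step
towards a classification is to decide which additive groups are
compatible with a given multiplicative group.

Skew braces of nilpotent type, those with nilpotent additive group, are
of particular interest. They include the skew braces of prime-power
order, for whose classification Letourmy and Vendramin
introduced isoclinism \cite{LV}, and the permutation skew braces of
multipermutation solutions \cite{CJKVV,LV}.
A finite skew brace of nilpotent type has a solvable multiplicative group.
This was proved in \cite{ESS} for abelian type and by Byott \cite{Byott}
in general. One is then led to the converse:
\emph{is every finite solvable group the multiplicative group of a
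skew brace of nilpotent type?} We refer to \cite{Byott,SV,Problems} for
this and related questions.

For abelian type the converse, discussed in \cite{CJR}, is false.
Bachiller \cite{Bachiller} found counterexamples among $p$-groups, for large $p$,
by passing to Lie algebras without affine structures.
Positive results appear in \cite{CJR,CO}, and congruence groups
were recently used by Gong \cite{Gong} to answer another question on
abelian type, Problem 21.7 of the Kourovka Notebook.
However, a $p$-group is the multiplicative group of a trivial skew brace, so it
can never be an obstruction for nilpotent type. As far as we know,
the question above has remained open.

In this work we answer it in the negative, and we show that no
weakening of nilpotency can repair it.
For every finite solvable group $S$ there is a finite solvable
group $G$ such that the additive group of \emph{every} skew brace
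with multiplicative group $G$ contains a copy of $S$
(Theorem \ref{thm:main}). There are counterexamples of odd order, and
counterexamples of Fitting length three, the least
possible value (Example \ref{exa:11} and Remark \ref{rem:sharp}).
We also prove that for every prime $p$ there are $p$-groups that force
the additive group to have arbitrarily large derived length
(Corollary \ref{cor:pgroups}).
In Section \ref{section:YB} we apply these results to multipermutation solutions.

The main tool is a rigidity theorem (Theorem \ref{thm:rigidity}).
Let $\Gamma$ be a compact open group of automorphisms of a semisimple
Lie algebra over $\Q_p$ that permutes the simple ideals transitively.
Then every skew brace whose multiplicative group is a congruence quotient
of $\Gamma$ is trivial or almost trivial on a subgroup of bounded index.
Under a condition on the finite subgroups of the automorphism group,
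it is trivial or almost trivial modulo an ideal of bounded size.
This may be compared with Byott's theorem \cite{ByottSimple} that a
non-abelian finite simple group carries only the trivial and the almost
trivial skew brace.

To prove the theorem, we attach to each skew brace a triply factorized
group, a construction that goes back to Sysak (see \cite{AFG,SV}), and we pass
to a $p$-adic limit. The Lie algebra of the limit is described by
arguments known from the theory of post-Lie algebras
\cite{BD,BDM,Helmstetter}. The structure of powerful $p$-groups then allows us to
return to the finite skew braces. Because of the limit, our bounds
are not explicit: we construct explicit sequences of groups and show that all
but finitely many of their terms are counterexamples.

\section{Limits of skew braces}
\label{section:limits}

Recall that a \emph{skew brace} is a set $B$ with two group structures
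$B_+=(B,+)$ and $B_\circ=(B,\circ)$ satisfying
$a\circ(b+c)=a\circ b-a+a\circ c$. The formulas
\[
\lambda_a(b)=-a+a\circ b,\qquad \rho_a(b)=a\circ b-a
\]
define homomorphisms $\lambda,\rho\colon B_\circ\to\Aut(B_+)$.
We call $B$ \emph{trivial} if $a+b=a\circ b$ for all $a,b\in B$,
and \emph{almost trivial} if $a+b=b\circ a$ for all $a,b\in B$.
The \emph{opposite} skew brace $B^{\op}$ is obtained by reversing the addition.
Passing to $B^{\op}$ exchanges $\lambda$ with $\rho$, and trivial with almost trivial.

\begin{notation}
For a skew brace $B$, let $E(B)=B_+\rtimes_\lambda B_\circ$. We identify
$B_+$ with the normal subgroup $\{(b,0):b\in B\}$, and we consider the
homomorphisms
\[
\iota_1,\iota_2\colon B_\circ\to E(B),\qquad
\iota_1(a)=(a,a),\quad \iota_2(a)=(0,a).
\]
\end{notation}

Both $\iota_1$ and $\iota_2$ are sections of the projection $E(B)\to B_\circ$, and
\begin{equation}
\label{eq:factorization}
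E(B)=\iota_1(B)\iota_2(B),\qquad
\iota_1(B)\cap\iota_2(B)=\{1\},\qquad
\iota_1(a)\iota_2(a)^{-1}=(a,0).
\end{equation}
Conjugation by $\iota_1(a)$ acts on $B_+$ as $\rho_a$, and conjugation by
$\iota_2(a)$ acts as $\lambda_a$.

\begin{rem}
\label{rem:opposite}
The map $E(B^{\op})\to E(B)$, $(b,a)\mapsto(-b,0)\iota_1(a)$, is an
isomorphism that exchanges $\iota_1$ and $\iota_2$. Thus replacing $B$ by
$B^{\op}$ amounts to exchanging these two maps.
\end{rem}

Let $p$ be a prime. Put $q=p$ if $p$ is odd and $q=4$ if $p=2$.
For profinite groups, homomorphisms are continuous, subgroups are closed and
generation is topological. We write $H^m$ for the subgroup generated
by the $m$-th powers and $\Phi(H)$ for the Frattini subgroup.
A pro-$p$ group $H$ is \emph{powerful} if $[H,H]\subseteq H^q$, and
\emph{uniform} if it is moreover finitely generated and torsion-free.
We will use the following facts from \cite{DDMS}.

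\begin{enumerate}
\item[(A)] Let $W$ be a finite powerful $p$-group generated by a set $X$,
and write $W(t)=W^{p^t}$. Then $W(t)$ is generated by $\{x^{p^t}:x\in X\}$, and
\[
[W(t),W]\subseteq W(t+1)=\Phi(W(t)).
\]
The map $x\mapsto x^p$ induces a
surjective homomorphism from $W(t)/W(t+1)$ to $W(t+1)/W(t+2)$.
See \cite[Lemma 2.4 and Theorem 2.7]{DDMS}.

\item[(B)] A finitely generated pro-$p$ group $H$ is a $p$-adic Lie group if
there are constants $C$ and $m$ such that $(H:H^{p^t})\leq Cp^{mt}$ for all $t$.
See \cite[Theorems 3.13, 3.16 and 8.1]{DDMS}.

\item[(C)] A compact $p$-adic Lie group has an open normal uniform subgroup,
and homomorphisms between $p$-adic Lie groups are analytic.
A uniform group of dimension $m$ has the form $H=\exp(\Lambda)$ for a
$\Z_p$-lattice $\Lambda$ in its Lie algebra. It is generated by $\exp(X)$
whenever $X$ spans $\Lambda$. The subgroup $H^{p^t}=\exp(p^t\Lambda)$ is
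uniform, has index $p^{mt}$ and consists of $p^t$-th powers.
Conversely, if $\Lambda$ is any lattice of full rank in the Lie algebra of a $p$-adic
Lie group, then $\exp(p^s\Lambda)$ is an open uniform subgroup for all large $s$.
See \cite[Chapters 4, 8 and 9]{DDMS}.
\end{enumerate}

If $\g$ is a semisimple Lie algebra over $\Q_p$, then $\Aut(\g)$ is a $p$-adic
Lie group with Lie algebra $\Der(\g)$. We identify $\Der(\g)$ with $\g$ by means of $\ad$.
The adjoint action of $\Aut(\g)$ then becomes its natural action on $\g$.

\begin{notation}
\label{not:Gamma}
Let $\g$ be a semisimple Lie algebra over $\Q_p$ of dimension $d\geq1$.
Let $\Gamma$ be a compact open subgroup of $\Aut(\g)$ that permutes the
simple ideals of $\g$ transitively, and let $\Gamma_0=\exp(\Lambda)$ be
an open normal uniform subgroup of $\Gamma$. For $k\geq0$ we write
\[
\Gamma_k=\Gamma_0^{p^k},\qquad G_k=\Gamma/\Gamma_k.
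\]
\end{notation}

Note that $|G_k|=|G_0|p^{dk}$. Since $\g=[\g,\g]$, the subgroup
$[\Gamma_k,\Gamma_k]$ is open in $\Gamma$ for all $k$.

For the rest of this section we fix a sequence of skew braces $B_1,B_2,\dots$
such that $B_n$ has multiplicative group $G_{k_n}$ and $k_n\to\infty$.
We write $E_n=E(B_n)$ and $N_n=(B_n)_+\subseteq E_n$.
Composing with $\Gamma\to G_{k_n}$, we regard $\iota_1$ and $\iota_2$ as
homomorphisms from $\Gamma$ to $E_n$, and hence to $\prod_nE_n$.
Let
\[
\Pi=\langle\iota_1(\Gamma),\iota_2(\Gamma)\rangle\subseteq\prod_nE_n.
\]
This is a finitely generated profinite group. It maps onto each $E_n$, and we
denote the kernel by $R_n$. Since $\Gamma$ embeds into $\prod_nG_{k_n}$,
the projections $E_n\to G_{k_n}$ give a homomorphism $\pi\colon\Pi\to\Gamma$
with $\pi\iota_1=\pi\iota_2=\id$. We keep the names $\iota_1$, $\iota_2$
and $\pi$ for the maps induced on quotients of $\Pi$.

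\begin{lem}
\label{lem:limit}
The group $\Pi$ has an open normal pro-$p$ subgroup $\Pi_0$. After
passing to a subsequence, there is a normal subgroup $R$ of $\Pi$
such that, for every open normal subgroup $V$ of $\Pi$,
\begin{equation}
\label{eq:limit}
R_nV=RV\quad\text{for all large $n$.}
\end{equation}
Moreover, $\pi$ factors through $E=\Pi/R$, and $E=\iota_1(\Gamma)\iota_2(\Gamma)$.
\end{lem}

\begin{proof}
Let $\Pi_0$ be the intersection of the open subgroups of $\Pi$ of index at
most $|G_0|^2$. As $\Pi$ is finitely generated, $\Pi_0$ is open and normal.
A Sylow $p$-subgroup of $E_n$ has index at most $|G_0|^2$, so it contains the
image of $\Pi_0$. Hence $\Pi_0$ is a pro-$p$ group.

Let $V_1\supseteq V_2\supseteq\cdots$ be a basis of open normal subgroups of $\Pi$.
For each $m$ there are finitely many possibilities for $R_nV_m$.
By a diagonal argument, we may assume that for each $m$ the sequence $(R_nV_m)_n$
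is eventually constant, say equal to $R^{(m)}$. Then $R^{(m+1)}V_m=R^{(m)}$.
By compactness, $R=\bigcap_mR^{(m)}$ satisfies $RV_m=R^{(m)}$ for all $m$.
This proves \eqref{eq:limit}.

The subgroup $V=\pi^{-1}(\Gamma_j)$ contains $R_n$ as soon as $k_n\geq j$,
so it contains $R$. As $j$ is arbitrary, $\pi(R)=\{1\}$. Finally,
\eqref{eq:limit} shows that every finite quotient of $E$ is a quotient of
some $E_n$. By \eqref{eq:factorization}, the compact set
$\iota_1(\Gamma)\iota_2(\Gamma)$ is dense in $E$, and hence equal to $E$.
\end{proof}

\begin{lem}
\label{lem:analytic}
The group $E$ is a $p$-adic Lie group. Its Lie algebra $\e$
satisfies $\e=\g_1+\g_2$, where $\g_j=d\iota_j(\g)$.
\end{lem}

\begin{proof}
Let $H$ be the image of $\Pi_0$ in $E$. Choose $s$ such that
$\iota_1(\Gamma_s)$ and $\iota_2(\Gamma_s)$ lie in $H$. The normal subgroup
$H^{p^t}$ of $E$ contains $\iota_1(\Gamma_{s+t})$ and $\iota_2(\Gamma_{s+t})$. Thus
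\[
(E:H^{p^t})\leq|G_{s+t}|^2=|G_s|^2p^{2dt},
\]
and (B) shows that $H$, and hence $E$, is a $p$-adic Lie group.

The map $\Gamma\times\Gamma\to E$,
$(\gamma,\delta)\mapsto\iota_1(\gamma)\iota_2(\delta)^{-1}$, is an orbit map of
an analytic action, so it has constant rank. If this rank were smaller than
$\dim E$, the image would be covered by finitely many submanifolds of smaller
dimension. Since the map is surjective, it is a submersion. Therefore $\e=\g_1+\g_2$.
\end{proof}

A priori the limit could lose part of the groups $E_n$. Our next goal
is to show that it has the expected dimension.

\begin{notation}
\label{not:U}
By (C), we can fix $s$ such that $\iota_1(\Gamma_s)$ and $\iota_2(\Gamma_s)$ lie in $\Pi_0$ and
\[
E'=\exp\bigl(p^s(d\iota_1(\Lambda)+d\iota_2(\Lambda))\bigr)
\]
is an open uniform subgroup of $E$ generated by
$\iota_1(\Gamma_s)\cup\iota_2(\Gamma_s)$.
Let $U$ be the preimage of $E'$ in $\Pi_0$, let $W_n$ be the
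image of $U$ in $E_n$, and put $\ell_n=k_n-s$.
\end{notation}

The group $U$ is a finitely generated pro-$p$ group and $U/(U\cap R)=E'$.
Let $U'$ be an open normal subgroup of $U$. Applying \eqref{eq:limit}
to some $V\subseteq U'$ and intersecting with $U$, we obtain
\begin{equation}
\label{eq:limitU}
(U\cap R_n)U'=(U\cap R)U'\quad\text{for all large $n$.}
\end{equation}

\begin{pro}
\label{pro:dimension}
We have $\e=\g_1\oplus\g_2$ as vector spaces. For all large $n$, the
group $W_n$ is powerful and, for $0\leq t\leq\ell_n$,
\[
W_n(t)=\iota_1(\Gamma_{s+t})\iota_2(\Gamma_{s+t}),\qquad
|W_n(t)|=p^{2d(\ell_n-t)}.
\]
\end{pro}

\begin{proof}
Let $m=\dim E$. By Lemma \ref{lem:analytic}, $m\leq 2d$.
We apply \eqref{eq:limitU} to the open subgroup $U'=U^q[U,[U,U]]$.
For large $n$ it gives
\[
W_n/W_n^q[W_n,[W_n,W_n]]\simeq E'/(E')^q,
\]
compatibly with the maps from $U$. The group on the right is abelian.
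Hence the nilpotent group $W_n/W_n^q$ is abelian, that is, $W_n$ is powerful.
Since $W_n^q[W_n,[W_n,W_n]]\subseteq\Phi(W_n)$, it also follows that
$W_n$ can be generated by $m$ elements, and that it is generated by
$\iota_1(\Gamma_s)\cup\iota_2(\Gamma_s)$.

The elements of this union have order dividing $p^{\ell_n}$ in $E_n$.
By (A), $W_n(\ell_n)=\{1\}$ and each factor $W_n(t)/W_n(t+1)$ has order at most $p^m$.
On the other hand, $W_n(t)$ contains the set
$\iota_1(\Gamma_{s+t})\iota_2(\Gamma_{s+t})$, which has
$p^{2d(\ell_n-t)}$ elements by \eqref{eq:factorization}. Thus
\[
p^{2d(\ell_n-t)}\leq|W_n(t)|\leq p^{m(\ell_n-t)}\leq p^{2d(\ell_n-t)}
\]
for $0\leq t\leq\ell_n$. All the claims follow.
\end{proof}

Let $\n$ be the kernel of $d\pi\colon\e\to\g$. It is an ideal of dimension $d$,
and by Proposition \ref{pro:dimension},
\begin{equation}
\label{eq:n}
\n=\{d\iota_1(x)-d\iota_2(x):x\in\g\}.
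\end{equation}
The next lemma is known in the language of post-Lie algebras \cite{BD}.
We include a proof, which uses a classical trace argument for left-symmetric
algebras; see \cite{Helmstetter}.

\begin{lem}
\label{lem:nonsolvable}
The Lie algebra $\n$ is not solvable.
\end{lem}

\begin{proof}
Assume that $\n$ is solvable. Then $\n$ is the radical of $\e$, and $\g_1$ and
$\g_2$ are Levi subalgebras. By Malcev's theorem
\cite[Chapter I, \S6.8]{Bourbaki}, there is $x\in\n$ such that $\ad x$ is nilpotent and
$\g_2=\exp(\ad x)(\g_1)$. An element of $\g_1$ commuting with $x$
lies in $\g_1\cap\g_2=\{0\}$. Hence the map
\[
T\colon\g_1\to\n,\qquad y\mapsto[y,x],
\]
is injective, and therefore bijective. Let $h\in\g_1$ be such that $[h,x]=x$.
The Jacobi identity gives $[h,T(y)]=T([h,y]+y)$ for all $y\in\g_1$. Thus
\[
\tr(\ad h|_{\n})=\tr(\ad h|_{\g_1})+d.
\]
Both traces vanish because $\g_1=[\g_1,\g_1]$, a contradiction.
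\end{proof}

We will also need that every automorphism of a non-zero semisimple Lie algebra
in characteristic zero fixes a non-zero vector. This follows by applying
\cite[Theorem 4.5]{BM} to the semisimple part of the automorphism; see also \cite{Jacobson}.

\begin{pro}
\label{pro:theta}
After exchanging $\iota_1$ and $\iota_2$ if necessary, $[\g_2,\n]=\{0\}$ and
there is a homomorphism $\theta\colon E\to\Aut(\g)$ such that
$\theta\iota_1$ is the inclusion of $\Gamma$ and $\theta\iota_2$ has finite image.
\end{pro}

\begin{proof}
Let $\h$ be the quotient of $\n$ by its radical. By Lemma \ref{lem:nonsolvable},
$\h$ is a non-zero semisimple Lie algebra. The adjoint action of $E$ on $\n$
induces a homomorphism $\theta\colon E\to\Aut(\h)$. Its differential
$\e\to\Der(\h)=\h$ restricts to the canonical map $\n\to\h$.
For $j\in\{1,2\}$, let $\varphi_j\colon\g\to\h$ be the differential of $\theta\iota_j$. Then
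\begin{equation}
\label{eq:equivariant}
\varphi_j(\gamma x)=\theta\iota_j(\gamma)(\varphi_j(x))
\end{equation}
for all $\gamma\in\Gamma$ and $x\in\g$. In particular, $\ker\varphi_j$ is
a $\Gamma$-invariant ideal of $\g$, so it is $\{0\}$ or $\g$. Since
$\dim\h\leq d$, each $\varphi_j$ is either zero or an isomorphism.

By \eqref{eq:n}, $\varphi_1-\varphi_2$ is surjective. Hence the two maps are
not both zero. It follows that $\dim\h=d$, so that $\h=\n$ and $\varphi_1-\varphi_2$ is bijective.
If both maps were isomorphisms, $\varphi_2^{-1}\varphi_1$ would be an automorphism
of $\g$ with no non-zero fixed vector. So we may assume that $\varphi_1$ is an
isomorphism and $\varphi_2=0$. The latter means that $[\g_2,\n]=\{0\}$ and
that $\theta\iota_2$ is trivial on an open subgroup. If we identify $\h$ with $\g$
by means of $\varphi_1$, then \eqref{eq:equivariant} says that $\theta\iota_1$
is the inclusion.
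\end{proof}

\section{Rigidity of skew braces}

We now return from the limit to the finite skew braces. We keep the notation
of Section \ref{section:limits}. Let $n$ be so large that
Proposition \ref{pro:dimension} applies, and write $W=W_n$ and $\ell=\ell_n$.
The operation of $E_n$ will be written multiplicatively, also on the subgroup $N_n$.

\begin{notation}
For $t\geq0$, let $M(t)=N_n\cap W(t)$. We write $M=M(0)$.
\end{notation}

Each $M(t)$ is normal in $W$, and $M(t)=\{1\}$ for $t\geq\ell$.
By Proposition \ref{pro:dimension} and \eqref{eq:factorization},
for $0\leq t\leq\ell$ we have
\begin{equation}
\label{eq:M}
M(t)=\{\iota_1(\gamma)\iota_2(\gamma)^{-1}:\gamma\in\Gamma_{s+t}\}
=\{(b,0):b\in\Gamma_{s+t}/\Gamma_{k_n}\}.
\end{equation}

\begin{lem}
\label{lem:powers}
Let $j,t\geq0$, $x\in M$ and $y\in M(j)$. The following statements hold:
\begin{enumerate}
\item $(xy)^{p^t}\in x^{p^t}M(j+t)$.
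\item If $j+t<\ell$ and $y^{p^t}\in M(j+t+1)$, then $y\in M(j+1)$.
\item $M(t)$ is generated by the $p^t$-th powers of the elements of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
By (A), the image of $y$ in $W/W(j+1)$ is central and has order dividing $p$.
Hence $(xy)^p\in x^pM(j+1)$, and (1) follows by induction on $t$.

The factors $W(i)/W(i+1)$ with $i<\ell$ all have order $p^{2d}$. So the
surjective maps between them induced by $x\mapsto x^p$ are bijective. This proves (2).

For $t<\ell$, it follows that $x\mapsto x^{p^t}$ induces an injective map
from $M/M(1)$ to $M(t)/M(t+1)$. Both groups have order $p^d$ by \eqref{eq:M}, so
this map is onto. Now (3) follows by descending induction on $t$.
\end{proof}

The next lemma will turn approximate information into information that is exact up to a bounded error.

\begin{lem}
\label{lem:depth}
Let $H$ be a subgroup of $N_n$ containing $M$. For $j\geq1$, let
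\[
\A_j=\{\alpha\in\Aut(H):x^{-1}\alpha(x)\in M(j)\text{ for all }x\in H\}.
\]
Then $\A_j$ is a subgroup of $\Aut(H)$ and the following statements hold:
\begin{enumerate}
\item $[\A_j,\A_j]\subseteq\A_{2j}$.
\item Let $m\geq1$ and let $p^c$ be the largest power of $p$ dividing $m$.
If $c<j<\ell-c$, $\alpha\in\A_j$ and $\alpha^m\in\A_{2j}$, then $\alpha\in\A_{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha\in\A_j$. Then $\alpha(M)=M$, and hence $\alpha(M(t))=M(t)$ for all $t$ by
Lemma \ref{lem:powers}(3). It follows that $\A_j$ is a subgroup.
By Lemma \ref{lem:powers}(1), $\alpha(x^{p^j})\in x^{p^j}M(2j)$ for all $x\in M$.
As these powers generate $M(j)$, the map $\alpha$ acts trivially on $M(j)/M(2j)$.
The same argument applies to the automorphism of $M$ given by conjugation by an
element of $M(j)$. Thus $M(j)/M(2j)$ is abelian.

Let $\alpha,\beta\in\A_j$ and $x\in H$. Write $\alpha(x)=xy$ and $\beta(x)=xz$
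with $y,z\in M(j)$. Then
\[
\alpha\beta(x)=xy\alpha(z)\in xyzM(2j),\qquad
\beta\alpha(x)=xz\beta(y)\in xyzM(2j).
\]
This proves (1). Similarly,
\[
\alpha^m(x)=xy\alpha(y)\cdots\alpha^{m-1}(y)\in xy^mM(2j).
\]
Under the assumptions of (2) we get $y^m\in M(2j)\subseteq M(j+c+1)$.
Since $M$ is a $p$-group, $y^{p^c}\in M(j+c+1)$. By Lemma \ref{lem:powers}(2), $y\in M(j+1)$.
\end{proof}

\begin{defn}
We say that $\Gamma$ is \emph{rigid} if there is no non-trivial homomorphism
$\mu\colon\Gamma\to\Aut(\g)$ with finite image such that the set
$\Gamma\mu(\Gamma)$ is a subgroup of $\Aut(\g)$.
\end{defn}

\begin{thm}
\label{thm:rigidity}
Let $\Gamma$ be as in Notation \ref{not:Gamma}. There is an integer $c\geq0$
such that the following statements hold for every $k\geq c$ and every
skew brace $B$ with multiplicative group $G_k$:
\begin{enumerate}
\item $\Gamma_c/\Gamma_k$ is contained in $\ker\lambda$ or in $\ker\rho$.
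\item If $\Gamma$ is rigid, then the canonical map $G_k\to G_{k-c}$ is a
homomorphism of skew braces from $B$ onto the trivial or the almost
trivial skew brace over $G_{k-c}$.
\end{enumerate}
\end{thm}

\begin{proof}
For a given $B$, both statements remain true when $c$ is increased, as long as $c\leq k$.
If the theorem were false, there would be for each $n$ a skew brace $B_n$ with
multiplicative group $G_{k_n}$, $k_n\geq n$, for which one of the statements
fails with $c=n$. We apply the results above to this sequence. It is enough to
show that both statements hold, with a fixed $c$, for all large $n$ in the
subsequence of Lemma \ref{lem:limit}. The statements are not affected by passing to
opposite skew braces. By Remark \ref{rem:opposite}, we may therefore assume that
Proposition \ref{pro:theta} holds without exchanging $\iota_1$ and $\iota_2$.

We first prove (1). Choose $c_0$ such that $\Gamma_{s+c_0}\subseteq[\Gamma_s,\Gamma_s]$.
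Let $A\subseteq\Aut(M)$ be the group induced by conjugation by $\iota_2(\Gamma_s)$.
We use Lemma \ref{lem:depth} with $H=M$.

Let $\gamma,\delta\in\Gamma_s$. In the uniform group $E'$, the logarithm of
$\iota_1(\gamma)\iota_2(\gamma)^{-1}$ lies in $\n$ and that of $\iota_2(\delta)$
lies in $\g_2$. Since $[\g_2,\n]=\{0\}$, these two elements commute in $E'$.
So their commutator, computed in $\Pi$, belongs to $U\cap R$.
Let $U'$ be the $(c_0+1)$-th term of the Frattini series
$\Phi(U)\supseteq\Phi(\Phi(U))\supseteq\cdots$. It is open in $U$, and by (A) its image in
$W$ is $W(c_0+1)$. By \eqref{eq:limitU} and \eqref{eq:M}, we obtain
$A\subseteq\A_{c_0+1}$ for all large $n$. We also assume that $\ell>2c_0$.

Suppose that $A\subseteq\A_j$ for some $j$ with $c_0<j<\ell-c_0$. By the choice of $c_0$,
every $\alpha\in A$ satisfies
\[
\alpha^{p^{c_0}}\in[A,A]\subseteq\A_{2j}.
\]
Hence $A\subseteq\A_{j+1}$ by Lemma \ref{lem:depth}(2). By induction,
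$A\subseteq\A_{\ell-c_0}$. Therefore $[A,A]\subseteq\A_{2(\ell-c_0)}=\{\id\}$,
and $\iota_2(\Gamma_{s+c_0})$ centralizes $M$.

Let $V$ be an open normal subgroup of $\Pi$ contained in $U$, and
choose $s'\geq s+c_0$ such that $\iota_2(\Gamma_{s'})\subseteq V$. Let $M'$ be the
intersection of $N_n$ with the image of $V$ in $E_n$. Then $M'$ is normal in $E_n$,
it is contained in $M$, and it contains $[\iota_2(\Gamma_{s'}),N_n]$. Thus
$\iota_2(\Gamma_{s'})$ acts trivially on $M'$ and on $N_n/M'$. The automorphisms of $N_n$
with this property form an abelian group. Consequently, if
$\Gamma_{c_1}\subseteq[\Gamma_{s'},\Gamma_{s'}]$, then
$\Gamma_{c_1}/\Gamma_{k_n}\subseteq\ker\lambda$ for all large $n$.
Since $c_1$ does not depend on $n$, this proves (1).

Assume now that $\Gamma$ is rigid, and let $\mu=\theta\iota_2$. Then $\mu$ has finite
image and $\Gamma\mu(\Gamma)=\theta(E)$ is a subgroup of $\Aut(\g)$.
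Hence $\mu$ is trivial and $\theta(E)=\Gamma$. Let $m=|G_{c_1}|$, let $p^{c_2}$ be
the largest power of $p$ dividing $m$, and put $t=c_2+1$. The kernel of the composition
\[
\Pi\longrightarrow E\xrightarrow{\ \theta\ }\Gamma\longrightarrow G_{s+t}
\]
is open and contains $R$. By \eqref{eq:limit}, it contains $R_n$ for all large $n$.
We obtain a homomorphism $E_n\to G_{s+t}$ that kills $\iota_2(\Gamma)$ and,
by \eqref{eq:factorization}, sends $(b,0)$ to the class of $b$.
By \eqref{eq:M}, its kernel meets $N_n$ in $M(t)$. It follows that
$[\iota_2(\Gamma),N_n]\subseteq M(t)$.

We now use Lemma \ref{lem:depth} with $H=N_n$, again for $n$ so large that $\ell>2c_2$.
We have just shown that $\lambda_a\in\A_{c_2+1}$ for all $a\in B_n$. By the first part of the
proof, $\lambda_a^m=\id$. Repeated use of Lemma \ref{lem:depth}(2) gives
$\lambda_a\in\A_{\ell-c_2}$ for all $a\in B_n$.

Let $I=\Gamma_{k_n-c_2}/\Gamma_{k_n}$, a normal subgroup of $(B_n)_\circ$.
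By \eqref{eq:M}, $I$ is also the additive subgroup $M(\ell-c_2)$. Thus
\[
a\circ b=a+\lambda_a(b)\in a+b+I
\]
for all $a,b\in B_n$. Taking $b\in I$ and comparing sizes, we get $a\circ I=a+I$ for all $a$.
Therefore $a+b\in(a\circ b)+I=a\circ b\circ I$ for all $a,b\in B_n$. This means that the canonical map
$G_{k_n}\to G_{k_n-c_2}$ is a homomorphism from $B_n$ onto the trivial skew brace,
which proves (2).
\end{proof}

Our first application concerns skew braces of prime-power order.

\begin{cor}
\label{cor:pgroups}
For every prime $p$ and every $m\geq1$, there is a finite $p$-group $G$ such that
the additive group of every skew brace with multiplicative group $G$
has derived length greater than $m$.
\end{cor}

\begin{proof}
Let $\g=\mathfrak{sl}_2(\Q_p)$ and $\Gamma=\Gamma_0=\exp(q\ad\mathfrak{sl}_2(\Z_p))$.
Let $c$ be as in Theorem \ref{thm:rigidity}, and let $B$ be a skew brace with
multiplicative group $G_k$, where $k\geq c$. On $\ker\lambda$ we have $a+b=a\circ b$,
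and on $\ker\rho$ we have $a+b=b\circ a$. Hence $B_+$ has a subgroup
isomorphic to $\Gamma_c/\Gamma_k$. Since $\Gamma_c$ is not solvable,
the derived length of $\Gamma_c/\Gamma_k$ tends to infinity with $k$.
\end{proof}

For $m=1$ and $p$ large, the existence of such a group is Bachiller's
theorem \cite{Bachiller}.

\begin{exa}
Let $p$ be odd. Then the group $G_k$ in the proof of Corollary \ref{cor:pgroups}
is isomorphic to the kernel of $\SL_2(\Z/p^{k+1})\to\SL_2(\F_p)$. For large $k$, it is not the
multiplicative group of a skew brace of abelian type. However,
\[
G_k\times C_{p^k}\simeq 1+pM_2(\Z/p^{k+1})
\]
is the adjoint group of a radical ring, and it is isoclinic to $G_k$. Hence being
the multiplicative group of a skew brace of abelian type is not
an isoclinism invariant of groups.

If $p\geq5$, then $\Aut(\g)\subseteq\GL_3(\Q_p)$ has no elements of order $p$, so
the pro-$p$ group $\Gamma$ is rigid. In this case, every skew brace with
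multiplicative group $G_k$ is trivial or almost trivial modulo an ideal whose size is
bounded independently of $k$.
\end{exa}

\section{Solvable multiplicative groups}

In this section we construct rigid groups containing a prescribed finite group $S$.
The idea is to make $\Gamma$ depend on an element that permutes the simple ideals of $\g$
cyclically, but cannot be replaced by an element of finite order
without enlarging $\Gamma$ too much.

We embed $S$ into $\GL_m(\Z)$ for some $m\geq1$, put $r=m+2$, and choose a prime
\[
p>\max\{r^2,|S|\}.
\]
Let $\g_0=\mathfrak{sl}_r(\Q_p)$ and $\Lambda_0=\mathfrak{sl}_r(\Z_p)$.
Let $K$ be the stabilizer of $\Lambda_0$ in $\Aut(\g_0)$, and let $Q$ be the
kernel of the action of $K$ on $\Lambda_0/p\Lambda_0$.

\begin{lem}
\label{lem:KQ}
The following statements hold:
\begin{enumerate}
\item $\Aut(\g_0)$ has no elements of order $p$.
\item $K/Q$ has no elements of order $p^2$.
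\item $Q$ is uniform, and its normalizer in $\Aut(\g_0)$ is $K$.
\end{enumerate}
\end{lem}

\begin{proof}
The $p$-th cyclotomic polynomial is irreducible over $\Q_p$ and has degree
$p-1>\dim\g_0$. This proves (1). The group $K/Q$ embeds into $\GL_{r^2-1}(\F_p)$,
where every unipotent element $u$ satisfies $u^p-1=(u-1)^p=0$. This proves (2).

As $p$ is odd, the logarithm is a bijection from $Q$ to $p\Der(\Lambda_0)$.
Since $p\nmid 2r$, the Killing form is unimodular on $\Lambda_0$. If $x\in\g_0$ and
$\ad x$ preserves $\Lambda_0$, then $\tr(\ad x\ad y)\in\Z_p$ for all $y\in\Lambda_0$, and so
$x\in\Lambda_0$. Hence $Q=\exp(p\ad\Lambda_0)$. This group is uniform, and an
automorphism of $\g_0$ normalizes it if and only if it stabilizes $\Lambda_0$.
\end{proof}

We let $x\in S$ act on $\g_0$ by conjugation by the block diagonal matrix
$\operatorname{diag}(1,1,x)$. This embeds $S$ into $K$, and also into $K/Q$, because
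reduction modulo an odd prime is injective on finite subgroups of $\GL_m(\Z)$.
Let $z\in K$ be conjugation by the elementary matrix $1+e_{12}$.
Then $z$ commutes with $S$ and has order $p$ modulo $Q$.

Let $\g$ be the direct sum of $p$ copies of $\g_0$. Then
$\Aut(\g)=\Aut(\g_0)\wr\Sym_p$. We denote its base group by
$D=\Aut(\g_0)\times\cdots\times\Aut(\g_0)$.
Let $\omega\in\Sym_p$ be the cycle $(1\,2\cdots p)$ and let
\[
w=(z,1,\dots,1)\omega,\qquad
\Gamma_0=Q\times\cdots\times Q,\qquad
L=S\times\cdots\times S.
\]
The element $w$ normalizes $\Gamma_0$ and $L$, and it acts on $L$ as $\omega$ does.
Since $w^p=(z,\dots,z)$, it has order $p^2$ modulo $\Gamma_0$.

\begin{notation}
\label{not:example}
Let $\Gamma^+=\Gamma_0L\langle w\rangle$ and $P=\Gamma_0\langle w\rangle$.
We define $\Gamma$ to be the smallest normal subgroup of $\Gamma^+$ containing $P$.
\end{notation}

We have $\Gamma^+/\Gamma_0\simeq L\rtimes C_{p^2}$, and $P$ is a Sylow pro-$p$ subgroup of
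both $\Gamma^+$ and $\Gamma$. The group $\Gamma$ is compact and open in $\Aut(\g)$.
It permutes the simple ideals transitively, since it contains $w$.
Thus $\Gamma$ and $\Gamma_0$ are as in Notation \ref{not:Gamma}.

\begin{pro}
\label{pro:rigid}
The group $\Gamma$ of Notation \ref{not:example} has a subgroup isomorphic to $S$,
has no non-trivial finite quotient of order prime to $p$, and is rigid.
\end{pro}

\begin{proof}
Since $w\in\Gamma$, the $p$ copies of an element $x\in S$ in the factors of $L$
have the same image in $\Gamma^+/\Gamma$. Hence the element $(x,\dots,x,1,\dots,1)$,
where $x$ is repeated $|S|$ times, has the same image as $(x^{|S|},1,\dots,1)=1$.
These elements form a subgroup of $\Gamma$ isomorphic to $S$.

The subgroup generated by the Sylow pro-$p$ subgroups of $\Gamma$ is characteristic
in $\Gamma$. So it is normal in $\Gamma^+$, and it contains $P$. Hence it is equal to
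$\Gamma$, which proves the second claim.

Let $\mu\colon\Gamma\to\Aut(\g)$ be a homomorphism with finite image $F$ such that
$\widetilde{\Gamma}=\Gamma F$ is a subgroup. By the second claim, it suffices to
show that $p$ does not divide $|F|$. Assume that it does.
By Lemma \ref{lem:KQ}(1), $F\cap D$ has order prime to $p$. Since $F/(F\cap D)$ embeds
into $\Sym_p$, it follows that $p^2\nmid|F|$. Let $\widetilde{P}$ be a Sylow pro-$p$ subgroup of
the profinite group $\widetilde{\Gamma}$ containing $P$. The index
$(\widetilde{\Gamma}:\Gamma)$ divides $|F|$, so $(\widetilde{P}:P)\leq p$.
In particular, $P$ is normal in $\widetilde{P}$. By Sylow's theorem, $\widetilde{P}$ also
contains an element $v$ of order $p$.

We have $P\cap D=\Gamma_0\langle(z,\dots,z)\rangle$, so $P$ meets each
factor of $D$ exactly in $Q$. Since $\widetilde{P}$ normalizes $P$ and permutes the
factors of $D$, it normalizes $\Gamma_0$. By Lemma \ref{lem:KQ}(3),
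$\widetilde{P}\cap D\subseteq K\times\cdots\times K$. By Lemma \ref{lem:KQ}(2),
\begin{equation}
\label{eq:base}
u^p\in\Gamma_0\quad\text{for all $u\in\widetilde{P}\cap D$.}
\end{equation}

The image of $\widetilde{P}$ in $\Sym_p$ is $\langle\omega\rangle$, and $v\notin D$ by
Lemma \ref{lem:KQ}(1). After replacing $v$ by a suitable power, we can write
$w=uv$ with $u\in\widetilde{P}\cap D$. The group $\widetilde{P}/\Gamma_0$ has order
dividing $p^3$ and $p$ is odd, so the $p$-th power map is an endomorphism of this group.
By \eqref{eq:base},
\[
w^p\Gamma_0=u^pv^p\Gamma_0=\Gamma_0.
\]
This is a contradiction, as $w$ has order $p^2$ modulo $\Gamma_0$.
\end{proof}

\begin{thm}
\label{thm:main}
Let $S$ be a finite group. There is a finite group $G$ such that the additive
group of every skew brace with multiplicative group $G$ has a subgroup isomorphic to $S$.
The group $G$ is solvable if $S$ is solvable, and it has odd order if $S$ has odd order.
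\end{thm}

\begin{proof}
Let $\Gamma$ be as in Notation \ref{not:example}, and let $c$ be as in
Theorem \ref{thm:rigidity}. We take $G=G_k$ for any $k\geq c$.
This group is an extension of a $p$-group by a subgroup of $L\rtimes C_{p^2}$,
which proves the last sentence.

Let $B$ be a skew brace with multiplicative group $G$. Every group is isomorphic to
its opposite group. Thus Proposition \ref{pro:rigid} and Theorem \ref{thm:rigidity}(2) give
a surjective homomorphism $B_+\to G_{k-c}$, whose kernel has order $p^{dc}$.
Since $p\nmid|S|$, the copy of $S$ in $\Gamma$ maps injectively to $G_{k-c}$.
By the Schur--Zassenhaus theorem, it lifts to a subgroup of $B_+$.
\end{proof}

Taking for $S$ a non-nilpotent solvable group, we obtain the answer to the question
of the introduction.

\begin{cor}
\label{cor:nilpotent}
There are finite solvable groups that are not the multiplicative group of any skew
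brace of nilpotent type. More generally, let $\mathcal{X}$ be a class of groups closed under
taking subgroups. Then every finite solvable group is the multiplicative group of a skew brace with
additive group in $\mathcal{X}$ if and only if $\mathcal{X}$ contains all finite solvable groups.
\end{cor}

\begin{proof}
One implication is Theorem \ref{thm:main}. For the other, use trivial skew braces.
\end{proof}

\begin{exa}
\label{exa:11}
Let $S=\{\pm1\}=\GL_1(\Z)$, $r=3$ and $p=11$. Then $d=88$ and
$G_0\simeq C_2^{10}\rtimes C_{121}$. Hence $G_k$ is a solvable group of order
$2^{10}\cdot11^{88k+2}$ and Fitting length at most three. For large $k$, the additive group of
every skew brace with multiplicative group $G_k$ maps onto the non-nilpotent group $G_0$.
So $G_k$ is not the multiplicative group of a skew brace of nilpotent type.
\end{exa}

\begin{rem}
\label{rem:sharp}
There is no such example of Fitting length two, by the following standard construction.
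Let $G$ be a finite metanilpotent group. For each prime $p$ we have
$G/O_{p'}(G)=P_p\rtimes H_p$, where $P_p$ is isomorphic to a Sylow $p$-subgroup of $G$.
Thus $G$ acts transitively on $P_p$ through the holomorph of $P_p$.
The resulting action on $N=\prod_pP_p$ is transitive, since the orders of the factors are
pairwise coprime, and it is regular, since $|N|=|G|$. By \cite[Section 4]{GV}, there is a skew brace
with additive group $N$ and multiplicative group $G$.
\end{rem}

A Galois extension with group $G$ has a Hopf--Galois structure of type $N$ if and only if
there is a skew brace with additive group $N$ and multiplicative group $G$;
see the appendix of \cite{SV}. Byott proved in \cite{Byott} that a Galois extension
with a Hopf--Galois structure of nilpotent type has a solvable Galois group.
Theorem \ref{thm:main} shows that the converse fails.

\begin{cor}
For every finite solvable group $S$ there is a finite solvable group $G$ such that, on any
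Galois extension with group $G$, the type of every Hopf--Galois structure
contains a copy of $S$.
\end{cor}

\section{An application to the Yang--Baxter equation}
\label{section:YB}

By a \emph{solution} we mean a finite set $X$ together with a bijection
\[
r\colon X\times X\to X\times X,\qquad r(x,y)=(\sigma_x(y),\tau_y(x)),
\]
such that all the maps $\sigma_x$ and $\tau_x$ are bijective and
\[
(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).
\]
We do not assume that $r$ is involutive. Identifying $x$ and $y$ whenever
$\sigma_x=\sigma_y$ and $\tau_x=\tau_y$ produces a new solution, the \emph{retraction} of $(X,r)$.
Recall that $(X,r)$ is \emph{multipermutation} if finitely many retractions lead to a
solution with one element. The \emph{permutation group}
\[
\mathcal{G}(X,r)=\langle(\sigma_x,\tau_x^{-1}):x\in X\rangle\subseteq\Sym_X\times\Sym_X
\]
is the multiplicative group of a skew brace \cite{BachillerSol}. Following \cite{LV},
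two solutions are \emph{permutation isoclinic} if these skew braces are isoclinic.

A solution is multipermutation if and only if its permutation skew brace is
right nilpotent and of nilpotent type; see \cite{CJKVV} and \cite[Section 4]{LV}.
In particular, multipermutation solutions have solvable permutation groups.
Solvability turns out not to be the only restriction.

\begin{thm}
\label{thm:YB}
There are finite solvable groups $G$ such that no solution with permutation
group isomorphic to $G$ is multipermutation, or permutation isoclinic to a
multipermutation solution. One can choose $G$ of odd order, or of Fitting length three.
\end{thm}

\begin{proof}
Let $G$ be the group of Theorem \ref{thm:main} for the non-abelian group $S$ of
order $21$, or one of the groups $G_k$ of Example \ref{exa:11} with $k$ large.
In the first case $G$ has odd order. In the second case it has Fitting length three,
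by Remark \ref{rem:sharp}. If $\mathcal{G}(X,r)\simeq G$, then the permutation skew brace
of $(X,r)$ is not of nilpotent type, and hence $(X,r)$ is not multipermutation.
By \cite[Section 4]{LV}, being multipermutation is invariant under permutation
isoclinism. This completes the proof.
\end{proof}

\end{document}
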